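\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HM}{{\mathbb H}}
\newcommand{\FM}{{\mathbb F}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\rf}{\mathfrak f}
\newcommand{\rs}{\mathfrak r}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\DK}{D\!K}
\newcommand{\CA}{$C^*$-algebra}

\title[Unextended topological phases]{On the unextended topological phases of aperiodic and disordered insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

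\begin{document}

\begin{abstract}
Kellendonk's classification of insulators determines their homotopy classes after the addition of extra bands, under a spectral assumption on the symmetries. We remove the spectral assumption and, for tight binding models, the extra bands. For every action of $\Z^d$ on a totally disconnected compact space, and in all ten symmetry classes, the homotopy classes with a fixed number of orbitals are given by $K$-theory under two conditions. No configuration is completely empty or completely filled, and every \emph{periodic} configuration has at least $d/2$ occupied and $d/2$ empty bands. The bound is $(d+1)/2$ with chiral symmetry, and $2$ in class BDI if $d=1$. It is optimal in the complex classes and wherever the periodic table has an infinite entry.
\end{abstract}

\maketitle

\section{Introduction}

Kellendonk \cite{K} defines a topological phase as a path component of the set of invertible Hamiltonians with given symmetries in the \CA\ of observables. His tables classify something coarser, the \emph{extended} phases, in which two insulators are identified if they become homotopic after further bands have been added. The two notions differ, as the Hopf insulator shows. So one has to ask when the $K$-groups classify the phases themselves.

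For a crystal this is a question about maps on the Brillouin torus, and the answer is yes if there are enough bands compared with the dimension $d$ \cite{KZ,KG}. In an aperiodic or disordered medium there is no torus, and there are no bands to count. Moreover the observable algebra of the basic model of disorder, the Bernoulli shift, is far from simple, and eight of the ten classes require real algebras.

We answer the question for all tight binding algebras considered in \cite{K}. Bands have to be counted only in the periodic configurations.

\subsection{Short description of the results}
Let $X$ be any totally disconnected compact space with an action of $\Z^d$. We do not ask that the action be free or minimal, nor that $X$ be metrisable. In the complex classes we allow a homogeneous magnetic field. Put
\begin{equation}\label{eq-m0}
m_0=\begin{cases}
\lceil d/2\rceil&\text{without chiral symmetry,}\\
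2&\text{in class BDI if $d=1$,}\\
\lceil (d+1)/2\rceil&\text{in all other cases with chiral symmetry.}
\end{cases}
\end{equation}
An insulator is called full if each configuration has both occupied and empty states. This is automatic in the seven classes with chiral or particle hole symmetry.

Our main result is Theorem~\ref{thm-main}. It says that a full insulator is determined up to homotopy by its $K$-class, provided it has at least $m_0$ occupied and $m_0$ empty bands in each periodic configuration. It also says exactly which $K$-classes occur in this range. Below that range, it shows that the extra bands of a homotopy can be removed whenever they are not used over the periodic configurations with too few bands. In a subshift there are only finitely many such configurations.

If there are no periodic configurations, or if the flux is irrational, the condition on the bands disappears. This covers quasicrystals. With $X=\beta\Z^d$ it covers the full gapped Hamiltonians on $\ell^2(\Z^d,\C^n)$ which are norm limits of finite range operators. Outside the range of the theorem, a single domain wall can create phases which $K$-theory does not see (Section~\ref{sec-sharp}).

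The tenfold classification in \cite{K} rests on a comparison theorem for real structures, \cite[Thm.~4.13]{K}. That theorem makes assumptions on the centre, on the grading, and on the spectrum of the unitary relating the two structures. Theorem~\ref{thm-real} removes all three. Corollary~\ref{cor-real} classifies the inner related real structures of tight binding algebras with trivial centre without any stabilisation.

The proof of the main result concerns spaces of isometries between projective modules. We show that they are highly connected by taking a minimal counterexample among the closed invariant subsets of $X$ and looking at one of its generic points. If that point is periodic, we are dealing with a crystal. If not, the module contains many copies of a small clopen set, and the polynomial growth of $\Z^d$ takes the place of general position. Connectivity then lets us glue isometries, which gives their existence.

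\subsubsection{Earlier work}
Chung and Shapiro \cite{CS} have recently obtained the periodic table as a table of path components, in all ten classes and with a fixed number of orbitals. Their homotopies run through spherically local operators. These form a much larger algebra, in which covariance is not required and only the strong invariant survives. They point out that for Roe algebras no such classification is available. For the uniform Roe algebra of $\Z^d$, class AIII follows from work of Kato, Kishimoto and Tsutaya \cite{KKT}.

In the two complex classes other cases are known as well. Rieffel treated nonrational noncommutative tori \cite{R2,R3}, and Jiang all algebras absorbing the Jiang--Su algebra $\Zz$ \cite{J} (see also \cite{Hua}). By \cite{HW} and the recent preprint \cite{OAI}, the latter include the separable untwisted crossed products considered here which have no elementary subquotients. For minimal free systems see also \cite{Su}. These results do not apply to algebras with finite dimensional representations, such as that of the Bernoulli shift, and they do not address the real classes. We use them only for noncommutative tori.

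Spaces of left invertible columns are a standard tool in unstable $K$-theory since \cite{R1,R2}. Compression to F\o lner towers and their construction from Voronoi cells are familiar for free actions \cite{Ma,Niu}. The count in Lemma~\ref{lem-growth} is the classical one which bounds transcendence degree by growth.

\section{The observable algebra}

\subsection{Tight binding models}
Let $d\geq1$, let $\Z^d$ act on a totally disconnected compact Hausdorff space $X$, and let $\sigma$ be an $S^1$-valued $2$-cocycle on $\Z^d$. The algebra
$$A=C(X)\rtimes_\sigma\Z^d$$
is generated by $C(X)$ and unitaries $u_g$ with $u_gu_{g'}=\sigma(g,g')u_{g+g'}$ and $u_g\chi_Wu_g^*=\chi_{gW}$ for clopen $W$. Hamiltonians with $n$ orbitals per site belong to $M_n(A)$. Whenever real structures occur we take $\sigma=1$ and use the reference structure $\rf(\sum f_gu_g)=\sum\bar f_gu_g$. We write
$$A_\C=A,\qquad A_\R=A^\rf,\qquad A_\HM=A^\rf\otimes\HM\subset M_2(A),$$
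and $B=A_\FM$ stands for any of the three. Elements of \emph{finite range} are finite sums $\sum f_gu_g$ with locally constant $f_g:X\to\FM$. They are dense in $B$.

A closed invariant set $Z\subset X$ defines a quotient $B(Z)$, and ``over $Z$'' means in this quotient. If $Z_0\subset Z$, the kernel of $B(Z)\to B(Z_0)$ is the crossed product of $C_0(Y,\FM)$, where $Y=Z\setminus Z_0$. We call it the ideal of $Y$. The projections $\chi_K$, with $K\subset Y$ compact open, form an approximate unit for it.

\subsection{Traces and ranks}
The letter $\tau$ denotes a tracial state of $A$, extended to matrices over $B$ so that the $b\times b$ unit matrix $1_b$ has trace $b$. A \emph{Bloch representation} is a finite dimensional irreducible representation $\pi$ of $A$. It factors through a finite orbit, which has at most $\dim\pi$ points. For a matrix $p$ over $B$, viewed as a matrix over $A$, let $\rk_\pi p$ be the complex rank of $\pi(p)$. For a projection $p$ we have
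\begin{equation}\label{eq-rank}
\rk_\pi p\geq \dim\pi\cdot\min_\tau\tau(p).
\end{equation}
Let $\phi_p\in C(X)$ be the coefficient of $u_0$ in the sum of the diagonal entries of $p$, normalised like $\tau$. It vanishes on the orbit of $x$ exactly when $p$ acts as zero in the configuration $x$.

\begin{lemma}\label{lem-full}
Let $p$ be a projection over $B$. Then $\tau(p)=\tau(\phi_p)$. In particular $\tau(\rf(p))=\tau(p)$ for projections over $A$ if $\sigma=1$. The following are equivalent: $p$ is full; $\tau(p)>0$ for all $\tau$; there is no orbit on which $\phi_p$ vanishes identically.
\end{lemma}
\begin{proof}
The dual group $\TM^d$ is connected, so it moves $p$ only within its unitary equivalence class over $A$. Averaging gives $\tau(p)=\tau(\phi_p)$ and shows that $\phi_p$ lies in the ideal generated by $p$. If $\phi_p$ vanishes on no orbit, then a finite sum of its translates is invertible. So $p$ is full and has positive traces. Otherwise an invariant measure on the closure of such an orbit gives a trace vanishing on $p$, and $p$ is not full.
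\end{proof}

\subsection{Spaces of isometries}
For projections $e,p$ over $B$ let $\Iso(e,p)$ be the space of matrices $v=pve$ with $v^*v=e$. We write $e\precsim p$ if it is not empty. We call $v=pve$ left invertible if $v^*v$ is invertible in the corner of $e$. The left invertible elements form an open set, and $v\mapsto v(v^*v)^{-1/2}$ is a deformation retraction onto $\Iso(e,p)$. We pass freely between the two spaces. The inclusion of a direct summand is denoted by $\iota$, and
$$V_b(p)=\Iso(1_b,1_b\oplus p).$$

If $v,v'\in\Iso(e,p)$ are close, then the unitary part of
\begin{equation}\label{eq-transport}
v'v^*+(p-v'v'^*)(p-vv^*)
\end{equation}
in the corner of $p$ maps $v$ to $v'$. It equals the unit $p$ if $v=v'$. Hence a homotopy $v_s$ of compact families has the form $U_sv_0$, where $U_0=p$ and $U_s$ is a product of unitaries close to $p$.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
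\item Restriction of $\Iso(e,p)$ to a closed invariant subset is a Serre fibration (not necessarily onto).
\item Let $q=e_1\oplus e_2\oplus p$. The map $\Iso(e_1\oplus e_2,q)\to\Iso(e_1,q)$ is a Serre fibration whose fibre over $\iota$ is $\Iso(e_2,e_2\oplus p)$.
\item Let $Z$ be the intersection of a downward directed family of closed invariant sets $Z_i$. If $e\precsim p$ over $Z$, then this holds over some $Z_i$. A homotopy over $Z$ between two maps from a sphere to $\Iso(e,p)$ extends to a homotopy between them over some $Z_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The unitaries $U_s$ give (2). They also give (1), since unitaries close to the unit lift from quotients. For (3), lift the isometry or the homotopy to the linear space of matrices $v=pve$, with the prescribed ends. As $B(Z)$ is the inductive limit of the $B(Z_i)$, the lift is left invertible over some $Z_i$.
\end{proof}

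\section{Real structures without spectral assumptions}

\subsection{A normal form}
In this subsection only, $(A,\gamma,\rf)$ is an arbitrary graded \CA\ with a real structure. Let $\rs=\Ad_\Theta\circ\rf$ be another real structure commuting with $\gamma$, where $\Theta$ is a unitary multiplier. Then
$$\epsilon=\Theta\rf(\Theta),\qquad \mu=\gamma(\Theta)\Theta^*$$
are central unitaries, because $\rs^2=\mathrm{id}$ and $\rs\gamma=\gamma\rs$. A subscript $l$ denotes the entrywise extension to $M_l(A)$. The next proof is an explicit form of the usual identity between tensoring with the regular representation of $\Z_2$ and inducing from the trivial group.

\begin{theorem}\label{thm-real}
\begin{enumerate}
\item $(M_2(A),\gamma_2,\rs_2)$ is inner conjugate to
$$\big(M_2(A),\ \Ad_{\diag(1,\mu)}\circ\gamma_2,\ \Ad_J\circ\rf_2\big),\qquad J=\begin{pmatrix}0&\epsilon\\1&0\end{pmatrix}.$$
\item Let $\rs'=\Ad_{\Theta'}\circ\rf$ be a further such structure. Then $\rs_l$ and $\rs'_l$ are conjugate by an even unitary for some $l$ if and only if
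$$(\epsilon',\mu')=(\lambda\rf(\lambda)\epsilon,\ \gamma(\lambda)\lambda^*\mu)$$
for a central unitary $\lambda$. In that case $l=2$ suffices.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $w=\frac1{\sqrt2}\begin{pmatrix}1&\Theta\\ i&-i\Theta\end{pmatrix}$. This is a unitary with $wJ=\Theta\rf_2(w)$ and $w^*\gamma_2(w)=\diag(1,\mu)$. So $\Ad_w$ carries the displayed structures to $\gamma_2$ and $\rs_2$.

(2) A conjugacy by an even unitary $v$ means that $\Theta'1_l=\lambda v\Theta\rf_l(v)^*$ with $\lambda$ central, and this gives the relation. Conversely, after replacing $\Theta$ by $\lambda\Theta$ the two normal forms agree, and $w'w^*$ is an even unitary conjugating $\rs_2$ to $\rs_2'$.
\end{proof}

For $\epsilon,\mu=\pm1$ the real subalgebra of the normal form is the ordinary tensor product of $A^\rf$ with $M_2(\R)$, $\HM$, $Cl_{2,0}$ or $Cl_{0,2}$. Rewritten with graded tensor products by \cite[Lemma~3.9]{K}, this is the first table of \cite[Thm.~4.13]{K}. The second table follows, as there, by tensoring with $\C l_1$.

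\subsection{Modules with an antiunitary}
We return to the crossed product. A module is a finitely generated projective Hilbert $A$-module. An \emph{antiunitary} is an additive bijection $T$ with $T(\xi a)=(T\xi)\rf(a)$ and $\langle T\xi,T\eta\rangle=\rf(\langle\xi,\eta\rangle)$. On $A^n$ it has the form $\xi\mapsto\Theta\rf(\xi)$ and implements $\Ad_\Theta\circ\rf$.

\begin{lemma}\label{lem-descent}
Modules with an antiunitary of square $+1$ (respectively $-1$) correspond to projections over $A_\R$ (respectively $A_\HM$). Isometries intertwining the antiunitaries correspond to elements of $\Iso$, and ranks are preserved.
\end{lemma}
\begin{proof}
If the module is a summand of $A^n$, then $\xi\mapsto(\xi,\rf(T\xi))/\sqrt2$ embeds it isometrically in $A^n\oplus A^n$. This embedding intertwines $T$ with $(\xi,\eta)\mapsto(\rf(\eta),\pm\rf(\xi))$. Up to a constant change of basis, the matrices commuting with the latter map are the matrices over $A_\R$, respectively $A_\HM$.
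\end{proof}

\section{Projective modules in the stable range}

\begin{definition}
Let $k\geq0$. An integer $r$ is $k$-admissible if $k+d\leq2r$ and, in case $\FM=\R$, also $k<r$.
\end{definition}

\subsection{Crystals}
For a subgroup $L\subset\Z^d$ let $C_L\subset B$ be generated by $\FM$ and the $u_g$, $g\in L$. The following lemma collects essentially known facts. In it, $\tau$ and $\pi$ range over the tracial states and the finite dimensional irreducible representations of $C^*(L,\sigma)$.

\begin{lemma}\label{lem-crystal}
Let $p$ be a projection and $0\leq D\leq1$ a matrix over $C_L$, and let $b\geq1$.
\begin{enumerate}
\item If always $\tau(p)>0$ and $\rk_\pi p$ is $k$-admissible, then $V_b(p)$ is $k$-connected.
\item If always $\tau(p)>b$ and $\rk_\pi p-\rk_\pi1_b\geq d/2$, then $1_b\precsim p$.
\item If always $\tau(D)\geq b+d$, then $y^*Dy=1_b$ for some matrix $y$ over $C_L$.
\end{enumerate}
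\end{lemma}
\begin{proof}
Suppose first that some commutator $u_gu_{g'}u_g^*u_{g'}^*$, $g,g'\in L$, is not a root of unity. Then $\FM=\C$ and $C_L$ is a nonrational torus. It is approximately divisible \cite{BKR}, so it absorbs $\Zz$, and so do the corners of its matrix algebras \cite{TW1,TW2}. Each non-zero quotient has a trace, obtained by averaging a state over the $\Ad_{u_g}$. Hence $p$ and $D$ are full in the respective cases.

In a unital nuclear $\Zz$-absorbing algebra, a full positive matrix $D$ with $\lim_l\tau(D^{1/l})>b$ for all $\tau$ dominates $1_b$ in the sense of Cuntz. This is \cite[Prop.~3.2, Thm.~4.5]{Ro} together with \cite{Ha}, and it gives (2) and (3). In such an algebra full projections with equal $K_0$-class are equivalent, and stabilisation is a weak equivalence of unitary groups \cite[Thms.~1, 2.8]{J}. So the unitary group of the corner of $1_b\oplus p$ acts transitively on $V_b(p)$, and the inclusion of the stabiliser of $\iota$ is a weak equivalence. Thus $V_b(p)$ is weakly contractible.

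In the remaining case $C^*(L,\sigma)$ consists of the sections of a smooth bundle of matrix algebras over a torus of dimension at most $d$. The points of the torus are the $\pi$, and left invertibility means injectivity at each point. We claim:

\smallskip
\emph{Let $Q$ be a smooth square matrix over $C_L$ with $\rk_\pi Q\geq\rk_\pi1_b+r$ everywhere. Let $v(t)$, $t\in\R^l$, be a smooth family of smooth matrices with $b$ columns. Suppose that $l+d\leq2r+1$, and that $l\leq r$ if $\FM=\R$. Then there are arbitrarily small $w$ such that $Q(v(t)+w)$ is left invertible for all $t$.}
\smallskip

If $\FM=\C$, let $w$ range over a finite dimensional space of smooth sections which spans every fibre. Otherwise let the entries of $w$ range over the $\FM$-span of $1$ and the $u_g$, with $g$ in a basis of $L$. Then $\pi(w)$ is an arbitrary complex matrix, except at the finitely many real characters, where it is an arbitrary matrix over $\FM$.

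Near a non-exceptional point choose $\rk_\pi1_b+r$ independent rows of $\pi(Q)$. The corresponding rows of $\pi(Q(v(t)+w))$ depend submersively on $w$. The non-injective matrices of that size form a finite union of submanifolds of real codimension at least $2r+2>l+d$. At an exceptional point the same argument over $\FM$ gives codimension at least $r+1$ for $\R$ and $2r+4$ for $\HM$, which exceeds $l$. By transversality almost every $w$ works. This proves the claim.

We may replace $p$ by an equivalent smooth projection. For (1), extend a map $S^{l-1}\to V_b(p)$, $l\leq k+1$, over the disc as a matrix valued function, approximate it by a smooth one, and apply the claim to $Q=1_b\oplus p$. For (2) take $Q=p$ and $l=0$.

In (3) we have $\rk_\pi D\geq\rk_\pi1_b+d$. By compactness there is $\eta>0$ such that at every point that many eigenvalues exceed $3\eta$. Choose a smooth self-adjoint $D'$ with $\|D-D'\|<\eta$, and a smooth real function $f$ vanishing exactly on $(-\infty,\eta]$. The claim gives a left invertible $y=f(D')w$. Then $y^*Dy\geq(\eta-\|D-D'\|)y^*y$ is invertible, and we normalise $y$.
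\end{proof}

\subsection{Polynomial growth}
The constant in the next lemma depends neither on $W$ nor on the action. This is what lets us use it for very small $W$.

\begin{lemma}\label{lem-growth}
Let $W\subset X$ be clopen and $a=d+k+2$. If $\chi_W\otimes1_a\precsim q$, then $\Iso(\chi_W,q)$ is $k$-connected.
\end{lemma}
\begin{proof}
We may assume that $q=(\chi_W\otimes1_a)\oplus q'$. Extend a given map $S^{l-1}\to\Iso(\chi_W,q)$, $l\leq k+1$, over the disc $\mathbb D^l$, with values in the surrounding linear space. Its first $a$ components are elements $y_1,\dots,y_a$ of $C(\mathbb D^l,\chi_WB\chi_W)$. It suffices to perturb them slightly so that they generate this algebra as a left ideal.

We may assume that the $y_i$ are polynomials in $t\in\mathbb D^l$ with coefficients of finite range. Consider the $N^a$ ordered monomials
$$y^\nu=y_1^{\nu_1}\cdots y_a^{\nu_a},\qquad 0\leq\nu_i<N,$$
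where $y^0=\chi_W$. Each is a sum of terms $t^\alpha f_{\nu,\alpha,g}u_g$ with $|\alpha|,|g|\leq cN$, for a constant $c$ independent of $N$. Partition $W$ into finitely many clopen sets $W_s$ on which all the functions $f_{\nu,\alpha,g}$ are constant. For fixed $s$ the elements $\chi_{W_s}y^\nu$ lie in the $\FM$-span of the $t^\alpha\chi_{W_s}u_g$. This span has real dimension $O(N^{d+l})$.

Since $a>d+l$, we can fix $N$ so large that these elements are linearly dependent over $\R$. Thus for each $s$ there is a non-zero real polynomial $F_s$ with $\chi_{W_s}F_s(y)=0$, the monomials being ordered as above. Choose a small $\lambda\in\R^a$ at which no $F_s$ vanishes. Let $\mathcal J$ be the left ideal generated by the $y_i-\lambda_i\chi_W$. Removing factors from the right one at a time, we find $y^\nu-\lambda^\nu\chi_W\in\mathcal J$. Hence $F_s(\lambda)\chi_{W_s}\in\mathcal J$ for each $s$, and so $\chi_W\in\mathcal J$.
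\end{proof}

\subsection{Towers}
Fix a subgroup $L\subset\Z^d$ of infinite index. Write $G=\Z^d/L=\Z^j\times\Phi$ with $\Phi$ finite. Let $G_R$ be the set of elements whose $\Z^j$-component has Euclidean length at most $R$. For a finite non-empty $S\subset G$ put $S^{(R)}=\{g:g+G_R\subset S\}$. We call $S$ \emph{$N$-invariant} if $|S^{(N)}|\geq(1-1/N)|S|$. As $N\to\infty$ such sets are F\o lner sets of unbounded size. For $g\in G$ we write $u_g$ for the unitary of a chosen lift.

In this subsection $Z$ is a totally disconnected compact $G$-space with an equivariant continuous map to $X$, along which we pull back elements of $B$. A \emph{tower} $(S,W)$ consists of a finite shape $S\subset G$ and a clopen set $W\subset Z$ whose translates $gW$, $g\in S$, are disjoint.

\begin{lemma}\label{lem-tower}
Let $p\in M_n(B)$ be a projection with $\tau(p)>\theta>0$ for all $\tau$. There is $N$, depending only on $p$, $\theta$ and $L$, with the following property. If $(S_i,W_i)$ are finitely many disjoint towers in $Z$ with $N$-invariant shapes, and $1\leq a_i\leq\theta|S_i|$, then $\bigoplus_i\chi_{W_i}\otimes1_{a_i}\precsim p$ over $Z$.
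\end{lemma}
\begin{proof}
Choose $\eta>0$ and a matrix $0\leq p'\leq1$ of finite range such that $\|p-p'\|<\eta$ and $\min_\tau\tau(p')>\theta+n\eta$. Let $G_\rho$ contain the classes of all translations occurring in $p'$, and put $F_i=S_i^{(\rho)}$. The rows $w_i=(u_g\chi_{W_i}\otimes1_n)_{g\in F_i}$ are partial isometries with orthogonal ranges, and $w_i^*p'w_{i'}=0$ for $i\neq i'$. Only translations from $L$ occur in $w_i^*p'w_i$. After subdividing the $W_i$ we therefore have
$$w_i^*p'w_i=\chi_{W_i}D_i$$
with a matrix $0\leq D_i\leq1$ of size $n|F_i|$ over $C_L$.

Let $x\in X$ be the image of a point of $W_i$, and let $\tau_L$ be a tracial state of $C^*(L,\sigma)$. Since $L$ fixes $x$,
$$\omega\Big(\sum_gf_gu_g\Big)=\sum_{g\in L}f_g(x)\tau_L(u_g)$$
is a state of $A$ whose centraliser contains $C(X)$ and the $u_g$, $g\in L$. We have
$$\tau_L(D_i)=|F_i|\,\psi(p'),\qquad\psi=\frac1{|F_i|}\sum_{g\in F_i}\omega\circ\Ad_{u_g^*}.$$
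Any weak$^*$ limit point of such states $\psi$ as $N\to\infty$, with $x$, $\tau_L$ and the shapes varying arbitrarily, is invariant under all $\Ad_{u_g}$ and has $C(X)$ in its centraliser. It is therefore a trace. Also $|F_i|/|S_i|\to1$ and $|S_i|\to\infty$. So for large $N$, uniformly in all choices,
$$\tau_L\big((D_i-\eta)_+\big)\geq|F_i|\,(\psi(p')-n\eta)\geq\theta|S_i|+d.$$

Lemma~\ref{lem-crystal}(3) gives matrices $v_i=(D_i-\eta)_+^{1/2}y_i$ with $v_i^*v_i=1_{a_i}$. They satisfy $v_i^*D_iv_i\geq\eta$. Put $e=\bigoplus_i\chi_{W_i}\otimes1_{a_i}$. The row $v=(w_iv_i)_i$ has $v^*v=e$ and $v^*pv\geq(\eta-\|p-p'\|)e$. Hence $pv$ is left invertible.
\end{proof}

\begin{lemma}\label{lem-voronoi}
Given $N$, the following holds for all large $R$. Suppose that a clopen set $M\subset Z$ satisfies
\begin{equation}\label{eq-marker}
G_RM=Z,\qquad gM\cap M=\emptyset\quad(0\neq g\in G_R).
\end{equation}
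Then $Z$ is a finite disjoint union of towers with $N$-invariant shapes.
\end{lemma}
\begin{proof}
Order $\Z^j$ by length, breaking ties in a fixed way. For $z\in Z$ let $g(z)$ be the element $g$ with $z\in gM$ whose $\Z^j$-component comes first. It is unique, lies in $G_R$, and is locally constant in $z$. For $x\in M$ put $S(x)=\{g:g(gx)=g\}$. Grouping the points $x$ according to $S(x)$ partitions $Z$ into finitely many towers.

Let $\Delta\subset\R^j$ be the Voronoi cell of $0$ for the set of $\Z^j$-components of $\{g:gx\in M\}$. Then $S(x)=S'\times\Phi$, where $S'\subset\Delta$ contains all lattice points in the interior of $\Delta$. The cell is convex and bounded and contains the ball of radius $R/2$ about $0$. So for $s,t>0$ the $t$-neighbourhood of $s\Delta$ lies in $(s+2t/R)\Delta$. Comparing numbers of lattice points with volumes, we find that both $|S(x)|$ and $|S(x)^{(N)}|$ equal $(1+O(N/R))\,|\Phi|\,\mathrm{vol}(\Delta)$, with a constant depending only on $j$.
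\end{proof}

\subsection{Connectivity and existence of isometries}
Let $Z\subset X$ be closed and invariant. We call $z\in Z$ \emph{generic} if it lies in none of the boundaries, relative to $Z$, of the fixed point sets of the $g\in\Z^d$. Generic points are dense by Baire's theorem. The stabiliser $L$ of a generic point is finitely generated, so it fixes every small clopen neighbourhood $W$ of $z$ in $Z$ pointwise. Given such a $W$ we put
\begin{equation}\label{eq-Y}
G=\Z^d/L,\qquad Y=GW,\qquad Z_0=Z\setminus Y.
\end{equation}
If $G$ is finite, then $Y$ is clopen in $Z$ and shrinks with $W$ to the orbit of $z$. Over this orbit the algebra is $M_{|G|}(C_L)$. If $G$ is infinite, then for any finite $S\subset G$ we can shrink $W$ so that $(S,W)$ is a tower.

For a closed invariant set $X_0$, possibly empty, let $V_b(p;X_0)$ consist of the elements of $V_b(p)$ which equal $\iota$ over $X_0$.

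\begin{theorem}\label{thm-conn}
Let $p$ be a full projection over $B$. Suppose that $\rk_\pi p$ is $k$-admissible for every Bloch representation whose orbit is not in $X_0$. Then $V_b(p;X_0)$ is $k$-connected for every $b$.
\end{theorem}
\begin{proof}
Suppose that $f:S^l\to V_b(p;X_0)$, $l\leq k$, is not homotopic to the constant map $\iota$. By Lemma~\ref{lem-basic}(3) and Zorn's lemma there is a minimal closed invariant set $Z\supset X_0$ over which this remains so, homotopies being taken relative to $X_0$. Clearly $Z\neq X_0$. Choose a generic point $z\in Z\setminus X_0$ and $W\subset Z\setminus X_0$, and use the notation \eqref{eq-Y}. For every such $W$, minimality shows that $f$ is homotopic to $\iota$ over $Z_0$.

Let $G$ be finite. By Lemma~\ref{lem-crystal}(1), $f$ is homotopic to $\iota$ over the orbit of $z$. By Lemma~\ref{lem-basic}(3) the same holds over $Y$ if $W$ is small. Since $Z$ is the disjoint union of the clopen sets $Y$ and $Z_0$, this is a contradiction.

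Let $G$ be infinite, and put $a=d+k+2$. Apply Lemma~\ref{lem-tower} to the set of $L$-fixed points of $Z$, with $\theta=\frac12\min_\tau\tau(p)$ and a single tower $(G_R,W)$, where $R$ is large and $W$ is small. We get $\chi_W\otimes1_a\precsim p$. The partial isometry has its entries in the ideal of $Y$, so the relation holds over $Z$ as well. From now on we work over $Z$.

A compact open set $K\subset Y$ is a finite disjoint union of translates of clopen subsets of $W$. So $e_K=\chi_K\otimes1_b$ is equivalent to a finite direct sum of projections $\chi_{W'}$ with $W'\subset W$. By Lemma~\ref{lem-growth}, Lemma~\ref{lem-basic}(2) and induction on the number of summands, $\Iso(e_K,e_K\oplus p)$ is $k$-connected.

By Lemma~\ref{lem-basic}(1) we may assume that $f=\iota$ over $Z_0$. Then $f=\binom{1+f_1}{f_2}$, where $f_1$ and $f_2$ have entries in the ideal of $Y$. For large $K$ the map $f$ is uniformly close, and hence linearly homotopic, to
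$$\binom{1+e_Kf_1e_K}{f_2e_K}=(1_b-e_K)\oplus f_K .$$
Here $f_K$ takes values in the left invertible elements from $e_K$ to $e_K\oplus p$. We deform $f_K$ to $\iota$. Nothing changes over $Z_0\supset X_0$, so we have again reached a contradiction.
\end{proof}

\begin{theorem}\label{thm-exist}
Let $p$ be a projection over $B$. Suppose that $\tau(p)>b$ for all $\tau$, and that $\rk_\pi p-\rk_\pi1_b\geq d/2$ for all Bloch representations. Then $1_b\precsim p$.
\end{theorem}
\begin{proof}
Otherwise there is, as before, a minimal closed invariant set $Z\neq\emptyset$ over which the conclusion fails. Choose a generic point of $Z$ and use \eqref{eq-Y}. For every $W$ there is an isometry $v_0\in\Iso(1_b,p)$ over $Z_0$. If $G$ is finite, Lemmas~\ref{lem-crystal}(2) and \ref{lem-basic}(3) give one over the clopen set $Y$ for small $W$, a contradiction.

Let $G$ be infinite, and put $c=\min_\tau\tau(p)-b>0$. Take $N$ from Lemma~\ref{lem-tower} with $\theta=b$, and then an integer $R\geq d/c$ as in Lemma~\ref{lem-voronoi}. Shrink $W$ so that $(G_R,W)$ is a tower. Partition $Y$ into compact open sets $K_1,K_2,\dots$, each contained in a translate of $W$, and put
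$$M_i=K_i\setminus G_R(M_1\cup\dots\cup M_{i-1}),\qquad M=\bigcup_iM_i .$$
Then $M$ is clopen in $Y$ and satisfies \eqref{eq-marker} with $Y$ in place of $Z$.

Let $\tilde Z$ be the Stone space of the Boolean algebra of all clopen subsets of $Y$. It is a totally disconnected compact $G$-space containing $Y$ as an open subset. The inclusion of $Y$ extends to an equivariant map $\tilde Z\to Z$, which sends $\partial=\tilde Z\setminus Y$ into $Z_0$. The closure of $M$ is clopen in $\tilde Z$ and satisfies \eqref{eq-marker} there. So $\tilde Z$ is partitioned into towers $(S_i,W_i)$ with $N$-invariant shapes, and $1_b$ is equivalent to $\bigoplus_i\chi_{W_i}\otimes1_{b|S_i|}$. Lemma~\ref{lem-tower} gives $v_1\in\Iso(1_b,p)$ over $\tilde Z$.

Over $\partial$ we now have the two isometries $v_0$ and $v_1$. All traces of $q=p-v_1v_1^*$ are at least $c$. No non-zero element of $G_R$ has a fixed point in $\tilde Z$, so all orbits have more than $R$ points. By \eqref{eq-rank} all ranks of $q$ are at least $d$. Theorem~\ref{thm-conn}, applied to the system $\partial$, shows that $\Iso(1_b,p)\cong V_b(q)$ is connected over $\partial$. By Lemma~\ref{lem-basic}(1) we can therefore change $v_1$ so that it agrees with $v_0$ over $\partial$. If $\partial$ is empty, this step is void.

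The maps $B(Z)\to B(Z_0)$ and $B(\tilde Z)\to B(\partial)$ have the same kernel, the ideal of $Y$. Hence $B(Z)$ is the pullback of $B(Z_0)$ and $B(\tilde Z)$ over $B(\partial)$. So $(v_0,v_1)$ is an isometry over $Z$, a contradiction.
\end{proof}

\begin{cor}\label{cor-module}
Let $\xi\in K_0(B)$ satisfy $\tau(\xi)>0$ for all $\tau$ and $\rk_\pi\xi\geq d/2$ for all Bloch representations. Then $\xi$ is the class of a projection, which is unique up to equivalence.
\end{cor}
\begin{proof}
Write $\xi=[q]-[1_b]$. Theorem~\ref{thm-exist} gives $v\in\Iso(1_b,q)$, and $p=q-vv^*$ represents $\xi$. If also $[p']=\xi$, then for some $b'$ the projection $p'$ is equivalent to the complement of the range of an element of $V_{b'}(p)$. This space is connected by Theorem~\ref{thm-conn}. So a unitary carries that element to $\iota$, and its complement to $p$.
\end{proof}

\section{Topological phases of tight binding insulators}

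\subsection{The ten classes}
A \emph{symmetric module} $E$ carries the operators listed in one row of Table~\ref{tab}. Here $T$ and $P$ are antiunitaries and $\Gamma$ is a self-adjoint unitary. An \emph{insulator} on $E$ is a self-adjoint unitary $h$ which commutes with $T$ and anticommutes with $P$ and $\Gamma$, as far as these are present. By spectral flattening nothing is lost in taking $h$ unitary. We put $p_\pm=(1\pm h)/2$. A map is called symmetric if it intertwines the symmetry operators. The ten classes of \cite{K} arise for $E=A^n$. We do not assume that the symmetries act on site, and we put no condition on their spectra.

\begin{table}[ht]
\caption{The symmetry classes, the fields of their components, and their $K$-groups.}\label{tab}
\begin{tabular}{|l|l||c|c|l|}
\hline
class&symmetries&$E$&$(E,h)$&$\DK$\\
\hline\hline
A&none&$\C$&$\C,\C$&$KU_0(A)$\\
AIII&$\Gamma$&$\C,\C$&$\C$&$KU_1(A)$\\
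\hline
AI&$T^2=1$&$\R$&$\R,\R$&$KO_0(A^\rf)$\\
BDI&$T^2=1$, $T\Gamma=\Gamma T$&$\R,\R$&$\R$&$KO_1(A^\rf)$\\
D&$P^2=1$&$\R$&$\C$&$KO_2(A^\rf)$\\
DIII&$T^2=-1$, $T\Gamma=-\Gamma T$&$\C$&$\HM$&$KO_3(A^\rf)$\\
AII&$T^2=-1$&$\HM$&$\HM,\HM$&$KO_4(A^\rf)$\\
CII&$T^2=-1$, $T\Gamma=\Gamma T$&$\HM,\HM$&$\HM$&$KO_5(A^\rf)$\\
C&$P^2=-1$&$\HM$&$\C$&$KO_6(A^\rf)$\\
CI&$T^2=1$, $T\Gamma=-\Gamma T$&$\C$&$\R$&$KO_7(A^\rf)$\\
\hline
\end{tabular}
\end{table}

Using Lemma~\ref{lem-descent} we describe $E$, and also a pair $(E,h)$, by one or two projections over an algebra $A_\FM$. We call these the \emph{components}; the table lists their fields.
\begin{itemize}
\item Without $\Gamma$, the component of $E$ is $E$ itself with its antiunitary, if any. In classes AIII, BDI and CII the components are the two eigenspaces of $\Gamma$, with $T$ if present. In classes CI and DIII, where $T$ exchanges these eigenspaces, the component is $\ker(\Gamma-1)$.
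\item In classes A, AI and AII the components of $(E,h)$ are $p_-E$ and $p_+E$, with $T$ if present. In the other seven classes $\Gamma$ or $P$ exchanges these two modules. The component is then $p_-E$, with $T$ if present.
\end{itemize}
Any choice of components occurs. A symmetric isometry of modules is the same as an isometry of their components. The same holds for pairs, if the isometry is to intertwine the insulators. Indeed, on an omitted summand the isometry is obtained by conjugating with the operator which exchanges the summands.

We call a pair \emph{free} if its components are of the form $1_b$. Every pair is a summand of a free one. If $(E,h)$ is free, then the components of $E$ are also of this form. For the chiral classes this follows from the unitaries $\xi\mapsto(\xi\pm\Gamma\xi)/\sqrt2$ from $p_-E$ onto the eigenspaces of $\Gamma$. In classes D and C each copy of $A$ in $p_-E$ contributes $A_\R^2$, respectively $A_\HM$.

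Two insulators $h_0,h_1$ on $E$ are in the same \emph{phase} if they are homotopic. They are in the same \emph{extended phase} if $h_0\oplus h'$ and $h_1\oplus h'$ are homotopic for some pair $(E',h')$. Formal differences of insulators on a common module, up to such stable homotopy, form van Daele's group $\DK$ \cite{vD}.

In \cite{K} only multiples of one symmetric module $A^n$ are used, but this gives the same notions. If $e$ is an insulator on $A^n$, then the components of $e\oplus-e$ are full, so every pair is a summand of one of its multiples. In particular $\DK$ can be computed with constant symmetry operators, and \cite[Section~6]{K} gives the last column of the table. In classes A, AI and AII the extended phase of $h$ is the class $[p_-]\in K_0(A_\FM)$.

\begin{definition}
An insulator $h$ is full if $p_-$ and $p_+$ are full. For a Bloch representation $\pi$ its band number is $m_\pi(h)=\min(\rk_\pi p_-,\rk_\pi p_+)$.
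\end{definition}

In the seven classes with $\Gamma$ or $P$ the projections $p_-$ and $p_+$ have equal traces, by Lemma~\ref{lem-full} in the case of $P$, and hence equal ranks. There every insulator on $A^n$ is full and has $m_\pi(h)=\frac n2\dim\pi$.

\subsection{Classification without extra bands}

\begin{theorem}\label{thm-main}
Let $E=A^n$ be a symmetric module in any of the ten classes, and let $m_0$ be given by \eqref{eq-m0}.
\begin{enumerate}
\item Let $h_0$ be a full insulator on $E$ with $m_\pi(h_0)\geq m_0$ for all Bloch representations. Then every insulator on $E$ in the extended phase of $h_0$ is homotopic to $h_0$.
\item In the seven classes with chiral or particle hole symmetry, suppose that $n\dim\pi\geq2m_0$ for all Bloch representations, and let $e$ be an insulator on $E$. Then $h\mapsto[h]-[e]$ is a bijection from the set of all phases on $E$ onto $\DK$.
\item In classes A, AI and AII, the map $h\mapsto[p_-]$ is a bijection from the phases of insulators as in \textup{(1)} onto the set of $\xi\in K_0(A_\FM)$ with
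$$0<\tau(\xi)<\tau([E]),\qquad m_0\leq\rk_\pi\xi\leq n\dim\pi-m_0$$
for all $\tau$ and all Bloch representations $\pi$.
\item Let $h_0$ be any full insulator on $E$. Let $X_0$ be a closed invariant set containing the orbits of all $\pi$ with $m_\pi(h_0)<m_0$. An insulator $h_1$ on $E$ is homotopic to $h_0$ if and only if, for some pair $(E',h')$, there is a homotopy from $h_0\oplus h'$ to $h_1\oplus h'$ which over $X_0$ has the form $\tilde h_t\oplus h'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) is the case $X_0=\emptyset$ of (4).

(4) The condition is clearly necessary. Conversely let $H_t$ be such a homotopy. Then $h_1$ has the same traces and ranks as $h_0$. After adding a further pair we may assume that $(E',h')$ is free. Let $\Vv$ be the space of symmetric isometries $v:E'\to E\oplus E'$ which equal $\iota$ over $X_0$. Let $\Vv_1\subset\Vv$ be defined by $H_1v=vh'$. Each of these spaces is a product of one or two spaces $V_b(p;X_0)$. For $\Vv$ the projections $p$ are the components of $E$, and for $\Vv_1$ they are those of $(E,h_1)$. All of them are full.

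Consider their ranks outside $X_0$. For the components of $(E,h_1)$ they are at least $m_0$, which is $0$-admissible. For the components of $E$ they are at least $2m_0$ without chiral symmetry, and at least $m_0$ with it. These numbers are $1$-admissible by \eqref{eq-m0}. Note here that the only chiral class in which $E$ has real components is BDI, where $m_0\geq2$. By Theorem~\ref{thm-conn}, $\Vv_1$ is connected and $\Vv$ is simply connected.

For nearby $s,t$ the unitary part of $1+H_tH_s$ is symmetric and conjugates $H_s$ to $H_t$. Over $X_0$ it fixes $E'$ pointwise. Applying products of these unitaries to $\iota$, we obtain a path $v_t\in\Vv$ with
$$v_0=\iota,\qquad H_tv_t=v_th'.$$
Its end point lies in $\Vv_1$. Continue it within $\Vv_1$ to $\iota$, keeping the insulator equal to $H_1$. After reparametrising we may thus assume that $v_t$ is a loop.

Contract this loop in $\Vv$ with fixed end points. Applying \eqref{eq-transport} along the contraction gives a continuous path of symmetric unitaries $U_t$ with $U_tv_t=\iota$ and $U_0=U_1=1$. Now $U_tH_tU_t^*\iota=\iota h'$, so $U_tH_tU_t^*=h_t\oplus h'$. The path $h_t$ is the required homotopy.

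(2) Injectivity follows from (1). Every element of $\DK$ can be written as $[H]-[e\oplus h']$, where $(E',h')$ is free and $H$ is an insulator on $E\oplus E'$. The component of $H$ has the same traces and ranks as that of $e\oplus h'$. So its traces exceed those of the component $1_b$ of $h'$, and its ranks exceed those of $1_b$ by at least $m_0\geq d/2$. Theorem~\ref{thm-exist} gives a symmetric isometry $v:E'\to E\oplus E'$ with $Hv=vh'$. The space $\Vv$, with $X_0=\emptyset$, is connected. Hence $Uv=\iota$ for a symmetric unitary $U$ which is joined to $1$ by a path of such. Thus $H$ is homotopic to $UHU^*=h\oplus h'$, and the given element is $[h]-[e]$.

(3) The conditions on $\xi$ are necessary, and injectivity follows from (1). Given $\xi$, Corollary~\ref{cor-module} provides projections $q_-$ and $q_+$ representing $\xi$ and $[E]-\xi$. By the uniqueness in the same corollary, $q_-\oplus q_+$ is equivalent to the component of $E$. This decomposition of $E$ defines the required insulator.
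\end{proof}

By \eqref{eq-rank} one may take for $X_0$ in (4) the set of points whose orbit has fewer than $m_0/c$ elements, where $c$ is the least trace of $p_-$ and $p_+$. In a subshift over a finite alphabet this set is finite.

\begin{cor}\label{cor-aperiodic}
Suppose that $X$ has no finite orbit, or that some commutator of the $u_g$ is not a root of unity. Then in all ten classes, for all $d$ and $n$, two full insulators are in the same phase if and only if they are in the same extended phase. In the seven classes with chiral or particle hole symmetry the set of phases, if not empty, is in bijection with the group in Table~\ref{tab}.
\end{cor}
\begin{proof}
There are no Bloch representations. In the second case this follows by taking determinants.
\end{proof}

If $X$ is minimal and infinite, then by Lemma~\ref{lem-full} only $h=\pm1$ fail to be full, so all phases are determined. The corollary also applies to $X=\beta\Z^d$, for which $A$ is the uniform Roe algebra if $\sigma=1$. For the Bernoulli shift without magnetic field, the condition in Theorem~\ref{thm-main}(2) reads $n\geq2m_0$.

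\subsection{Real structures without stabilisation}

\begin{cor}\label{cor-real}
Let $\sigma=1$ and let $A$ have trivial centre. Suppose that every orbit has at least $d/(2n)$ points. Consider the real structures on $M_n(A)$ which are inner related to $\rf$. The inner conjugacy classes of the even (respectively odd) ones are in bijection with the elements of $K_0(A_\R)$ (respectively $K_0(A_\HM)$) whose image in $K_0(A)$ is $[1_n]$.
\end{cor}
\begin{proof}
Such a structure is implemented by an antiunitary $T$ on $A^n$ with $T^2=\pm1$, the sign being its parity. This $T$ is unique up to a phase, and $\lambda^2T=\lambda T\lambda^{-1}$ for $\lambda\in S^1$. So we have to classify the modules $(A^n,T)$ up to isomorphism. Lemma~\ref{lem-descent} and Corollary~\ref{cor-module} show that each class in question is represented by exactly one module with an antiunitary. By the same corollary for $\FM=\C$, its underlying module is $A^n$.
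\end{proof}

As an example take the Bernoulli shift with $d=n=2$. Its centre is trivial \cite[Cor.~2.3]{K}. Evaluation at a fixed point splits off from $K_0(A_\HM)$ the group $\Z\oplus\Z_2$ of the crystal. The Kane--Mele element of order two maps to zero in $K_0(C(\TM^2))$, hence in $K_0(A)$. So $M_2(A)$ has two odd real structures which are not inner conjugate, although their relative signs are $(+1,+1)$. The passage to $2\times2$ matrices in Theorem~\ref{thm-real} can therefore not be avoided.

\subsection{Sharpness of the assumptions}\label{sec-sharp}
In the following examples $\sigma=1$ and the symmetry operators are constant.

1) Let $X$ be a point. Take a class and a dimension for which the periodic table has an infinite entry, and pull its generator back from $S^d$ to $\TM^d$. The image in complex $K$-theory is a non-zero multiple of the Bott class. Without chiral symmetry, $d$ is even and the Chern class $c_{d/2}$ is non-zero. This requires at least $d/2$ occupied bands. With chiral symmetry, $d$ is odd and the primitive class of degree $d$ of the unitary group pulls back non-trivially. This requires at least $(d+1)/2$ occupied bands. So these extended phases cannot be realised with fewer than $m_0$ bands. The exceptional value of $m_0$ in class BDI is treated in 3).

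2) For $m\geq2$ the group $\pi_{2m}(U(m))=\Z/m!$ is non-zero \cite{Bott}. The group $\pi_{2m+1}(\mathrm{Gr}_m(\C^{2m}))$ surjects onto it, and for $m=1$ it contains the Hopf map. The corresponding stable groups vanish. Non-trivial maps on the sphere remain non-trivial on the torus \cite[Thm.~1]{KG}. Hence Theorem~\ref{thm-main}(1) fails with $m_0-1$ bands in class A for odd $d\geq3$, and in class AIII for even $d\geq4$.

3) Consider class BDI with $d=1$ and class AIII with $d=2$, both with $n=2$. Insulators are then unitaries of $B=A_\R$, respectively $B=A$, and there is $m_0-1=1$ occupied band at a fixed point. Let $X=\Z\cup\{\pm\infty\}$ describe a domain wall. The first generator of $\Z^d$, with unitary $u_1$, acts by translation. The second, if present, has unitary $u_2$ and acts trivially. Put $y=-1$, respectively $y=u_2$, and $w=1+(y-1)\chi_{[0,\infty]}$. Then
$$v=wu_1w^*u_1^*=1+(y-1)\chi_{\{0\}}$$
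is a commutator, so it is trivial in $K$-theory.

The ideal $I$ of the orbit $\Z$ is the algebra of real compact operators, respectively $C(S^1)\otimes\mathcal K$. The element $v$ generates $K_1(I)$, which is $\Z_2$, respectively $\Z$. The quotient $B/I$ consists of two copies of the algebra of the crystal. In the real case the identity component of its unitary group is contractible, since it is parametrised by the odd real functions on two circles. In the complex case its fundamental group is generated by two loops of scalars, which lift to $B$. So $\pi_1U(B)\to\pi_1U(B/I)$ is onto, and therefore $\pi_0U(I)\to\pi_0U(B)$ is injective, where $U(I)=U(B)\cap(1+I)$. Thus $v$ is not homotopic to $1$.

4) Fullness cannot be omitted. For $X=\beta\Z$ there are no Bloch representations. The projection $\chi_{\{0\}}$ is the difference of two equivalent half line projections, so its $K_0$-class vanishes. But it is not homotopic to $0$.

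5) Some assumption on the topology of $X$ is needed. Giol and Kerr \cite{GK} construct a minimal homeomorphism of an infinite dimensional space for which $K_0$ of the crossed product is not weakly unperforated. Theorem~\ref{thm-exist} fails for it.

\smallskip
By 1), 2) and 3) the number $m_0$ is optimal in classes A and AIII in every dimension, and in each real class in every dimension with an infinite strong invariant. We have not determined whether it can be lowered for individual real classes in the remaining dimensions.

\end{document}
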